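# Recursive Control Variates and the Optimal Cost of Subsampling for Log-Concave Posteriors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Subsampling methods aim to draw from a posterior while evaluating few of the loss terms that define it. We determine how many evaluations are needed when the terms are convex and $L$-smooth and their average is $\mu$-strongly convex on $\mathbb R^d$. Write $\kappa=L/\mu$, and let $\sigma$ bound the individual gradients at the minimizer. We show that $\widetilde\Theta(\kappa d+\sigma^2/\mu)$ evaluations are necessary and sufficient. The upper bound is polylogarithmic in the inverse total variation error and requires no warm start. For a sum of $n$ terms, the first draw costs $\widetilde O(n+\kappa d)$ and each further draw costs $\widetilde O(\kappa d)$. The previous bounds were $\widetilde O(n+\kappa\sqrt{nd})$ and $\widetilde O(\kappa^2d)$. The algorithm applies a first-order control variate recursively, halving the minibatch and recomputing the reference point at each level.

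## 1 Introduction

A Gibbs posterior combines a prior density $p_0$ with losses $\ell(X_i,x)$ computed from $n$ observations. Its density can be written as
$$\pi(x)\propto e^{-F(x)},\qquad F=\frac1n\sum_{i=1}^nf_i,\qquad f_i(x)=n\,\ell(X_i,x)-\log p_0(x).$$
One evaluation of $F$ requires a pass over the data. Subsampling methods try to avoid this cost by working with a few summands at a time (Welling and Teh, 2011; Bardenet et al., 2017).

For optimization, the benefit of subsampling is well understood. If the summands are convex and $L$-smooth and $F$ is $\mu$-strongly convex, variance reduction finds the minimizer with $\widetilde O(n+\kappa)$ evaluations (Johnson and Zhang, 2013), and the optimal rate is known (Woodworth and Srebro, 2016). The corresponding question for sampling has remained open. We study it for *high-accuracy* samplers, whose cost is polylogarithmic in the inverse error.

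The difficulty lies in the tails of the subsampling noise. With a first-order control variate at the minimizer, the stochastic gradient at a typical posterior point has variance of order $Ld$. For a small fraction of the summands, however, its squared norm can be of order $\kappa Ld$, and these summands can change from point to point. A high-accuracy sampler cannot ignore them, and existing guarantees pay for them with a superlinear dependence on $\kappa$.

### 1.1 Related Work and Our Contribution

Variance-reduced Langevin algorithms have guarantees that are polynomial in the inverse error (Chatterji et al., 2018; Baker et al., 2019). Lee, Shen and Tian (2021) gave the first high-accuracy results for finite sums. Given the minimizer, their sampler uses $\widetilde O(\kappa^2d)$ queries. With passes over the data, it uses $\widetilde O(n+\kappa\max\{d,\sqrt{nd}\})$. They note the factor $\max\{1,\sqrt{n/d}\}$ that separates this from $n+\kappa d$.

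Chen, Chewi, Daskalakis and Rakhlin (2026a) improve the finite-sum bound to $\widetilde O(n+\kappa\sqrt{nd})$ and ask for the optimal complexity. They also obtain $\widetilde O(\kappa\sqrt d+\sigma_g^2/\mu)$ for gradient noise of sub-exponential scale $\sigma_g$. In our setting $\sigma_g^2$ can be of order $\kappa Ld$, up to logarithms, which again gives $\kappa^2d$. Lower bounds in terms of the noise level appear in Chatterji et al. (2022) and Ou and Wang (2026). Samplers with exact gradients have also improved considerably (Chen, Chewi, Lu and Zhang, 2026a,b; OpenAI, 2026; Guo et al., 2026), but each of their queries costs a full pass.

Our starting point is the analysis of Zhao and Tang (2026). They treat the minibatch as an auxiliary variable, use a first-order control variate at a reference point refined in stages, and average over the minibatch instead of taking a supremum. They then transfer a mixing bound through a density comparison on a set of high probability. Their aim is to bound the bias of a subsampled posterior in fixed dimension. We apply these ideas recursively to obtain worst-case query bounds.

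We prove that the complexity without a pass over the data is $\widetilde\Theta(\kappa d+\sigma^2/\mu)$. For finite sums, we remove the factor left by Lee, Shen and Tian. This answers the question of Chen et al. (2026a) for $n\gtrsim\kappa d$, where the complexity is $\widetilde\Theta(n)$. Their bound reaches this value only for $n\gtrsim\kappa^2d$. We do not determine the finite-sum complexity for $n\ll\kappa d$.

Several other ingredients are known.

- Delayed acceptance is due to Christen and Fox (2005), with subsampled and multilevel versions in Quiroz et al. (2018) and Lykkegaard et al. (2023).
- Nested minibatches are used for optimization by Zhou et al. (2018).
- Gaussian localization is the basis of the proximal sampler (Lee et al., 2021; Chen et al., 2022).
- We compare chains through weak Poincaré inequalities, as in Andrieu et al. (2022).
- Our initialization turns a coupling into a divergence bound, as in Altschuler and Chewi (2024). Its use of convexity is in the spirit of Durmus et al. (2019).
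- The final correction uses the Poisson coin in the form given by Chen, Chewi, Daskalakis and Rakhlin (2026b).

The new step is a recursion in which localization, subsampling and recentering are balanced so that all levels together lose only a logarithmic factor in mixing.

### 1.2 Notation

We write $|\cdot|$ for the Euclidean norm. The letters $C,c$ denote absolute constants, and $\widetilde O,\widetilde\Theta$ omit logarithmic factors. For a strongly convex $V$, let $\pi_V\propto e^{-V}$, let $x_V$ be its minimizer, and put $\phi_V=V-V(x_V)$. The integral of $g$ under $\pi_V$ is $\pi_V(g)$, and its variance is $\operatorname{Var}_V(g)$. For a $\pi_V$-reversible kernel $P$, define
$$\mathcal E_P(g)=\frac12\iint(g(x)-g(x'))^2\,\pi_V(dx)P(x,dx').$$

### 1.3 Organization

Section 2 describes the model and the recursive kernel. Section 3 states the complexity bounds, and Section 4 treats mixing and initialization. Appendix A proves the main results, and Appendix B proves the technical lemmas.

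## 2 Problem Setup and Overview of the Main Results

### 2.1 Recursive Subsampling Metropolis–Hastings Algorithm

Let $F=\mathbb E f_\omega$ have minimizer $x^*$. An algorithm may draw independent copies of $\omega$. A *query* returns $(f_\omega(x),\nabla f_\omega(x))$ for a previously drawn $\omega$ and any $x$. Finite sums correspond to $\omega$ uniform on $\{1,\dots,n\}$, in which case the algorithm may also choose indices directly.

**Assumption A.1 (Summands).** *Each $f_\omega$ is convex with $L$-Lipschitz gradient, and $F$ is finite and $\mu$-strongly convex.*

**Assumption A.2 (Noise and initial point).** *Almost surely $|\nabla f_\omega(x^*)|\le\sigma$. The algorithm is given $L,\mu,\sigma$ and a point $x_0$ with $\mu|x_0-x^*|^2\le d$.*

Fix an error $\varepsilon\in(0,1/2)$ and set
$$M=\kappa d+\sigma^2/\mu,\qquad \Lambda=C_0\log(2M/\varepsilon),\qquad D=d+\Lambda,\qquad \delta=2e^{-\Lambda/4},$$
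$$K=\lceil\log_2(\kappa D+\sigma^2/\mu)\rceil,\qquad \lambda_k=2^k\mu,\qquad m_k=2^{K-k}\lceil C_1\Lambda^4\rceil\quad(0\le k\le K).$$
The absolute constant $C_1$ is large, and $C_0$ is chosen after all other constants. In particular, we may assume that $\Lambda$ is large and
$$K\le\Lambda/20,\qquad \kappa D+\sigma^2/\mu\le 2^K\le e^{\Lambda/20}.\tag{1}$$

A *subproblem at level $k$* is a pair $(V,z_0)$, where $z_0\in\mathbb R^d$ and
$$V(x)=\frac1m\sum_{i=1}^mf_i(x)+\frac\lambda2|x|^2+\text{an affine function},\qquad \lambda=\lambda_k,\quad m\ge m_k.$$
Here $f_1,\dots,f_m$ is a list of previously drawn summands. The subproblem is *admissible* if $\lambda|z_0-x_V|^2\le e^\Lambda$. Its *localization at $y$* is $(V_y,y)$, where $V_y=V+\frac\lambda2|\cdot-y|^2$.

The kernel $P_V$ of a subproblem at level $k$ moves from $x$ as follows.

1. *Reference point.* Run $\lceil5\Lambda\rceil$ epochs of SVRG on $V$ from $z_0$, as specified in Appendix A.1, and call the result $z$. Define
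$$R_i(u)=f_i(u)-f_i(z)-\langle\nabla f_i(z),u-z\rangle,\qquad \bar R=\frac1m\sum_{i=1}^mR_i.$$
2. *Last level.* If $k=K$, draw $x'\sim N(z-\nabla V(z)/\lambda,\,I/\lambda)$. Move to $x'$ with probability $e^{-\bar R(x')}$, otherwise stay at $x$, and stop.
3. *Surrogate.* If $k<K$, draw $m_{k+1}$ independent uniform indices $i_j\in\{1,\dots,m\}$ and put
$$G=\frac1{m_{k+1}}\sum_jR_{i_j}-\bar R,\qquad W=V+G.$$
4. *Proposal.* Draw $y\sim N(x,I/\lambda)$ and $J\sim\operatorname{Poisson}(2)$. Obtain $x'$ from $x$ by $J$ steps of the kernel of $(W_y,y)$.
5. *Acceptance.* Move to $x'$ with probability $1\wedge e^{G(x')-G(x)}$, and otherwise stay at $x$.

The function $W$ contains only the selected summands, together with the quadratic and an affine term. Hence $(W_y,y)$ is a subproblem at level $k+1$. The reference point does not depend on the current state $x$, which ensures reversibility.

### 2.2 Summary of Main Results

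1. Under Assumptions A.1–A.2, a draw within total variation distance $\varepsilon$ of $\pi$ costs $\widetilde O(\kappa d+\sigma^2/\mu)$ queries (Theorem 1).
2. For finite sums, no condition on the noise is needed. The first draw costs $\widetilde O(n+\kappa d)$, and each further draw costs $\widetilde O(\kappa d)$ (Corollary 1).
3. The first bound is optimal up to logarithms. For finite sums with $n\ge C\kappa d$, so are the bounds with and without knowledge of the minimizer (Theorem 2).

## 3 Control Variates and Query Complexity

### 3.1 Accuracy of a Minibatch Surrogate

The following lemma is used at every level. It allows the largest squared noise value to exceed the variance by the factor $r$.

**Lemma 1.** *Let $V$ be $\lambda$-strongly convex with Lipschitz gradient. Let $h_1,\dots,h_m$ be i.i.d. mean-zero $C^1$ functions such that, for some $r>0$ and all $x$,*
$$\mathbb E|\nabla h_1(x)|^2\le\lambda r\Big(1+\frac{\phi_V(x)}D\Big),\qquad |\nabla h_1(x)|^2\le\lambda r^2\Big(1+\frac{\phi_V(x)}D\Big)\ \text{ a.s.}\tag{2}$$
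*Put $G=m^{-1}\sum_jh_j$ and $\bar G=G-\pi_V(G)$. Suppose that $W=V+G$ is almost surely $\lambda$-strongly convex and that $m\ge C\Lambda^4r$ for a large absolute constant $C$. Then*
$$\mathbb E\,\pi_V(|\bar G|^\Lambda)\le(e\Lambda)^{-\Lambda}.\tag{3}$$
*With probability at least $1-\delta$, the set $\Omega=\{|\bar G|\le2/\Lambda\}$ satisfies*
$$\pi_V(\Omega^c)\le\delta,\qquad \pi_W(\Omega^c)\le\delta,\qquad |\log(\pi_W/\pi_V)|\le5/\Lambda\ \text{ on }\Omega.\tag{4}$$

**Remark 1.** The proof averages over the minibatch with $x\sim\pi_V$ independent of it. This independence fails under $\pi_W$. We obtain the bound on $\pi_W(\Omega^c)$ from the Poincaré inequality for $\pi_W$, so no uniform bound on $G$ is needed.

### 3.2 Upper and Lower Bounds

Section 4 constructs a routine $\mathsf{Sample}$ that draws approximately from any admissible subproblem at level $0$. The full sampler starts at $x_0$ and performs the following update $\lceil\Lambda\rceil$ times. Let $[s]$ denote $s$ clipped to $[-1,1]$.

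1. From the current point $x$, draw $y\sim N(x,I/\mu)$.
2. Draw $m_0$ summands, and let $W$ be their average plus $\frac\mu2|\cdot-y|^2$. Draw an anchor $a$ by $\mathsf{Sample}(W,y)$.
3. Draw $x'$ by $\mathsf{Sample}(W,y)$ and draw $J\sim\operatorname{Poisson}(2)$. Form independent copies $W_1,\dots,W_J$ of $W$ from fresh summands, and put
$$\Delta_j=W(x')-W(a)-W_j(x')+W_j(a).$$
4. Accept $x'$ as the next point with probability $\prod_{j\le J}(1+[\Delta_j])/2$. On rejection, return to step 3.

**Theorem 1.** *Under Assumptions A.1–A.2, the law of the output is within total variation distance $\varepsilon$ of $\pi$. The expected number of queries is*
$$O\big(M\log^{10}(2M/\varepsilon)\big),\qquad M=\kappa d+\sigma^2/\mu.$$

**Remark 2.** The condition on $x_0$ is mild. From distance $R$, stochastic gradient descent reaches $\mu\,\mathbb E|x-x^*|^2\le1/50$ in $O((\kappa+\sigma^2/\mu)\log(2+\mu R^2))$ steps (Needell et al., 2016, Theorem 2.1). Confidence boosting with $O(\log(1/\varepsilon))$ independent runs (Nemirovsky and Yudin, 1983) then gives a suitable $x_0$ with probability $1-\varepsilon$.

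**Corollary 1.** *Let $F=n^{-1}\sum_if_i$ satisfy Assumption A.1, and let $x_0$ be arbitrary. A draw within total variation distance $\varepsilon$ of $\pi$ can be generated with*
$$O\Big((n+\kappa)\log\frac{\kappa(2+|\nabla F(x_0)|^2/\mu)}{\varepsilon}+\kappa d\log^{10}\frac{2\kappa d}\varepsilon\Big)$$
*expected queries. The first term is a one-time preprocessing cost, and it is not needed if $x^*$ is given.*

For example, at $n=\kappa d$ the cost falls from $\widetilde O(n\sqrt\kappa)$ to $\widetilde O(n)$.

**Theorem 2.** *There are absolute constants $c,C>0$ with the following property. Let $\kappa\ge2$, and consider any algorithm with total variation error at most $10^{-4}$ on every instance of the stated class. Its worst-case expected number of queries is at least*

1. *$c(\kappa d+\sigma^2/\mu)$ under Assumptions A.1–A.2;*
2. *$c\kappa d$ for finite sums under Assumption A.1 with $n\ge C\kappa d$, even if $x^*$ is given;*
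3. *$cn$ for finite sums under Assumption A.1 if $x^*$ is not given.*

## 4 Mixing Time Analysis

Each localization can halve the spectral gap. Two recursive steps, on average, nearly double it again, and each of them uses half as many summands. The loss per level can therefore be kept to a factor $1-O(1/\Lambda)$, while every level has the same total cost.

**Theorem 3.** *For every subproblem, $P_V$ is $\pi_V$-reversible. At level $0$ with $m=m_0$, one step costs $O(\Lambda^2m_0)$ expected queries. If this subproblem is admissible, then every measurable $g:\mathbb R^d\to[0,1]$ satisfies*
$$\mathcal E_{P_V}(g)\ge\frac1{2\Lambda}\operatorname{Var}_V(g)-10e^{-\Lambda/5}.$$

**Remark 3.** Solving each localized problem to high accuracy would lose a logarithmic factor at every level. Since there are $K$ levels, the total loss would not be polylogarithmic. The kernel mixes only partially at each level, and the comparison of Dirichlet forms accounts for this partial progress.

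Theorem 3 gives convergence from a start with bounded $\chi^2$ divergence. We construct one by a single descent through the levels, keeping all summands. For a subproblem at level $k$, the *initialization routine* first computes $z$ as in step 1 of the kernel.

If $k=K$, it makes $\lceil\Lambda\rceil$ independent trials of step 2. It returns the first accepted proposal, or $z$ if there is none.

If $k<K$, write $V=m^{-1}\sum_iv_i$, where $v_i$ is $f_i$ plus the common quadratic and affine terms. For a small absolute constant $c_1$, set
$$\bar L=L+\lambda,\qquad h=\frac{c_1}{\Lambda^2\bar LD},\qquad N=\Big\lceil\frac{8\Lambda}{\lambda h}\Big\rceil.$$
Starting at $w_0=z$, the routine iterates
$$w_{j+1}=\Pi\Big(w_j-h\big\{\nabla v_{i_j}(w_j)-\nabla v_{i_j}(z)+\nabla V(z)\big\}+\sqrt{2h}\,\xi_j\Big).\tag{5}$$
The $i_j$ are independent uniform indices, the $\xi_j$ are independent standard Gaussian vectors, and $\Pi$ is the projection onto the ball of radius $4\sqrt{D/\lambda}$ around $z$. The routine then draws $y\sim N(w_N,I/\lambda)$ and returns its own output for $(V_y,y)$.

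**Lemma 2.** *For a level-$0$ subproblem with $m=m_0$, initialization uses $O(\Lambda^2m_0)$ queries. If the subproblem is admissible, the output law is within total variation distance $(2K+1)\delta$ of a law $\nu$ with $\chi^2(\nu\|\pi_V)\le1$.*

The routine $\mathsf{Sample}$ runs this initialization, followed by a $\operatorname{Poisson}(\Lambda^2)$ number of steps of $P_V$.

**Corollary 2.** *For a level-$0$ subproblem with $m=m_0$, $\mathsf{Sample}$ uses $O(\Lambda^4m_0)$ expected queries. If the subproblem is admissible, its total variation error is at most $e^{-\Lambda/12}$.*

## 5 Conclusion

For convex smooth summands with a strongly convex average, high-accuracy sampling by subsampling costs $\widetilde\Theta(\kappa d+\sigma^2/\mu)$ queries. For finite sums, it costs a logarithmic number of passes once $n$ exceeds $\kappa d$ by a polylogarithmic factor. The case $n\ll\kappa d$ remains open, and other methods can be cheaper there. In particular, the bound $\widetilde O(n+\kappa\sqrt{nd})$ is smaller when $n<d$. Our algorithm uses function values as well as gradients. We have not optimized the logarithmic factors or tested it numerically.

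## Appendix A: Proof of Main Results

### A.1 Auxiliary Results

We use four published results. In the first two, $V$ is $\lambda$-strongly convex.

**(F1)** The measure $\pi_V$ satisfies the Poincaré and log-Sobolev inequalities with constant $1/\lambda$. Hence, for $p\ge2$ and locally Lipschitz $g$ (Aida and Stroock, 1994),
$$\|g-\pi_V(g)\|_{L^p(\pi_V)}\le C\sqrt{p/\lambda}\,\|\nabla g\|_{L^p(\pi_V)}.$$

**(F2)** Consider the kernel $S$ that draws $y\sim N(x,I/\lambda)$ and then $x'\sim\pi_{V_y}$. It contracts both KL and $\chi^2$ divergence from $\pi_V$ by a factor of $1/4$ (Chen et al., 2022, Theorems 3–4).

Write $\pi_V^Y=\pi_V*N(0,I/\lambda)$. For bounded centered $g$, the $\chi^2$ bound gives $\operatorname{Var}(\mathbb E[g\mid y])=\pi_V(g\,Sg)\le\frac12\operatorname{Var}_V(g)$. Consequently,
$$\int\operatorname{Var}_{V_y}(g)\,\pi_V^Y(dy)\ge\tfrac12\operatorname{Var}_V(g).\tag{6}$$

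**(F3)** Suppose that a $\lambda$-strongly convex function is an average of $m$ convex $\bar L$-smooth functions. An epoch of SVRG with step $1/(10\bar L)$ and length $\lceil50\bar L/\lambda\rceil$ halves the expected optimality gap. It uses $O(m+\bar L/\lambda)$ queries (Johnson and Zhang, 2013, Theorem 1). For subproblems we take $\bar L=L+\lambda$.

**(F4)** For independent mean-zero random vectors with $|Z_j|\le B$ and $p\ge2$ (Pinelis, 1994, Theorem 4.1),
$$\Big\|\sum_jZ_j\Big\|_{L^p}\le C\Big\{\Big(p\sum_j\mathbb E|Z_j|^2\Big)^{1/2}+pB\Big\}.$$

We also use cocoercivity: a convex $L$-smooth function $f$ satisfies
$$|\nabla f(x)-\nabla f(u)|^2\le2L\{f(x)-f(u)-\langle\nabla f(u),x-u\rangle\}.\tag{7}$$

**Lemma 3.** *Let $V$ be $\lambda$-strongly convex with Lipschitz gradient. In (c)–(e), let $V$ be the potential of a subproblem.*

*(a) We have $\pi_V(e^{\phi_V/2})\le2^d$. In particular, $\pi_V(\phi_V>4D)\le e^{-2\Lambda}$ and $\|\phi_V\|_{L^\Lambda(\pi_V)}\le CD$.*

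*(b) We have $\pi_V(|x-x_V|^2)\le d/\lambda$. If $y\sim\pi_V^Y$, then $2\lambda|y-x_{V_y}|^2\le e^\Lambda$ except with probability $4de^{-\Lambda}$.*

*(c) Step 1 of the kernel uses $O(\Lambda m)$ queries. For an admissible subproblem, it gives $\phi_V(z)\le1$ with probability at least $1-e^{-\Lambda}$.*

*(d) If $\phi_V(z)\le1$, then $h_i=R_i-\bar R$ satisfies*
$$\frac1m\sum_i|\nabla h_i|^2\le4L(1+\phi_V),\qquad \max_i|\nabla h_i|^2\le\frac{16L^2}\lambda(1+\phi_V).$$

*(e) At level $K$, an accepted proposal has law $\pi_V$ for every $z$. If $\phi_V(z)\le1$, the acceptance probability is at least $1/2$.*

### A.2 Proof of Theorem 3

*Reversibility.* We use downward induction on $k$. At level $K$, conditionally on $z$, the kernel is a mixture of the identity and an independent draw from $\pi_V$, by Lemma 3(e). It is therefore reversible.

For $k<K$, condition on $z$ and the minibatch. Step 4 has kernel
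$$Q(x,\cdot)=\int e^{2(P_{W_y}-I)}(x,\cdot)\,N(dy;x,I/\lambda).$$
Since $\pi_W(dx)N(dy;x,I/\lambda)=\pi_W^Y(dy)\pi_{W_y}(dx)$, this kernel is $\pi_W$-reversible and
$$\mathcal E_Q(g)=\int\mathcal E_{\exp(2(P_{W_y}-I))}(g)\,\pi_W^Y(dy).\tag{8}$$
Let $\varrho=\pi_V/\pi_W\propto e^G$. After step 5, the stationary flow off the diagonal is
$$\min\{\varrho(x),\varrho(x')\}\,\pi_W(dx)Q(x,dx'),\tag{9}$$
which is symmetric. The law of $z$ and the minibatch does not depend on $x$, so averaging over them preserves reversibility.

*Cost.* Let $t_k$ bound the expected cost at level $k$ with $m=m_k$. By Lemma 3(c), $t_K\le C\Lambda m_K$ and $t_k\le C\Lambda m_k+2t_{k+1}$. Thus $t_0\le C\Lambda(K+1)m_0=O(\Lambda^2m_0)$.

*A semigroup estimate.* Suppose that a reversible kernel $P$ satisfies
$$\mathcal E_P(g)\ge\gamma\operatorname{Var}(g)-\beta\qquad\text{for all }g:\mathbb R^d\to[0,1].\tag{10}$$
The semigroup $H_t=e^{t(P-I)}$ preserves this class of functions, and $\frac d{dt}\operatorname{Var}(H_tg)=-2\mathcal E_P(H_tg)$. Hence
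$$\operatorname{Var}(H_tg)\le e^{-2\gamma t}\operatorname{Var}(g)+\beta\min\{2t,1/\gamma\}.\tag{11}$$
By self-adjointness,
$$\mathcal E_{H_2}(g)=\operatorname{Var}(g)-\operatorname{Var}(H_1g)\ge(1-e^{-2\gamma})\operatorname{Var}(g)-2\beta.\tag{12}$$

*Induction.* We show that every admissible subproblem at level $k$ satisfies (10) with
$$\gamma_k=\Lambda^{-1}e^{-12(K-k)/\Lambda},\qquad \beta_k=5(2^{K-k}-1)\delta.$$
At level $K$, Lemma 3(c) and (e) give $\mathcal E_{P_V}(g)\ge\frac12(1-e^{-\Lambda})\operatorname{Var}_V(g)$, which suffices.

Let $k<K$ and abbreviate $\gamma=\gamma_{k+1}$, $\beta=\beta_{k+1}$. If $\phi_V(z)\le1$, Lemma 3(d) verifies (2) with $r=4LD/\lambda_k\le4\cdot2^{K-k}$. Since $m_{k+1}\ge C_1\Lambda^4r/8$, Lemma 1 applies. Thus (4) holds except with probability $2\delta$ over $z$ and the minibatch. Fix a realization for which it holds.

By Lemma 3(b), the subproblem $(W_y,y)$ is admissible except on a set of $\pi_W^Y$-measure at most $\delta$. Combining (8), (12) and (6) gives
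$$\mathcal E_Q(g)\ge\tfrac12(1-e^{-2\gamma})\operatorname{Var}_W(g)-\delta-2\beta\ge\gamma(1-\gamma)\operatorname{Var}_W(g)-\delta-2\beta.$$
Restricting to $\Omega$ yields
$$\operatorname{Var}_W(g)\ge\int_\Omega(g-\pi_W(g))^2\,d\pi_W\ge e^{-5/\Lambda}\operatorname{Var}_V(g)-\delta.$$
The complement of $\Omega\times\Omega$ has mass at most $2\delta$ under $\pi_W(dx)Q(x,dx')$. By (9), the Dirichlet form after the acceptance step is therefore at least
$$e^{-5/\Lambda}\big(\mathcal E_Q(g)-\delta\big)\ge e^{-10/\Lambda}\gamma(1-\gamma)\operatorname{Var}_V(g)-3\delta-2\beta.$$

For the remaining realizations, the Dirichlet form is nonnegative. Averaging loses at most another $2\delta$. Since $1-\gamma\ge e^{-2/\Lambda}$, we obtain (10) with $\gamma_k$ and $\beta_k=2\beta+5\delta$. Finally, (1) gives $\gamma_0\ge1/(2\Lambda)$ and $\beta_0\le10e^{-\Lambda/5}$. ∎

### A.3 Proof of Corollary 2

The cost follows from Theorem 3 and Lemma 2. Let $\nu$ be as in Lemma 2 and take $t=\Lambda^2$. For every Borel set $A$, Cauchy–Schwarz and (11) give
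$$|\nu(H_t\mathbf 1_A)-\pi_V(A)|\le\operatorname{Var}_V(H_t\mathbf 1_A)^{1/2}\le\big(e^{-\Lambda}+20\Lambda e^{-\Lambda/5}\big)^{1/2}.$$
Adding $(2K+1)\delta$ gives at most $e^{-\Lambda/12}$ for large $\Lambda$. ∎

### A.4 Proof of Theorem 1

**Step 1: one update.** Fix $y$ with $\mu|y-x^*|^2\le144D$, and put $V=F+\frac\mu2|\cdot-y|^2$. We show that steps 2–4 of the sampler return a law within $O(e^{-\Lambda/12})$ of $\pi_V$.

First,
$$F(x)-F(x^*)\le\phi_V(x)+V(x^*)-F(x^*)\le\phi_V(x)+72D.$$
For $h_\omega=f_\omega-F$, inequality (7) and strong convexity give
$$\mathbb E|\nabla h_\omega(x)|^2\le2\sigma^2+4L\{F(x)-F(x^*)\},$$
$$|\nabla h_\omega(x)|^2\le2\sigma^2+\frac{16L^2}\mu\{F(x)-F(x^*)\}.$$
Thus (2) holds with $\lambda=\mu$ and $r=C2^K$, and Lemma 1 applies to $G=W-V$. The subproblem $(W,y)$ is always admissible, because
$$\mu|y-x_W|^2\le|\nabla W(y)|^2/\mu\le2\sigma^2/\mu+288\kappa^2D\le e^\Lambda.$$

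Given $W,a,x'$, the acceptance probability is
$$\mathbb E\prod_{j\le J}\frac{1+[\Delta_j]}2=e^{u(x')-1},\qquad u(x')=\mathbb E[\Delta_1]\in[-1,1],$$
where the expectation defining $u$ is that of the clipped variable. The expected number of trials is at most $e^2$. By Corollary 2, replacing all calls to $\mathsf{Sample}$ by exact draws from $\pi_W$ changes the output law by at most $(1+e^2)e^{-\Lambda/12}$. With exact draws, the output has density $\widehat\pi\propto\pi_We^u$, conditionally on $W$ and $a$.

Suppose that (4) holds. Let $\bar G'$ be an independent copy of $\bar G$, and put
$$\theta(x)=\mathbb E(|\bar G'(x)|-1/4)_+.$$
Since $(s-1/4)_+\le(4s)^\Lambda$, inequality (3) gives $\pi_V(\theta)\le e^{-\Lambda}$. By Markov's inequality and (4), the set $\Omega'=\Omega\cap\{\theta\le\delta\}$ has mass at least $1-2\delta$ under both $\pi_V$ and $\pi_W$.

We can write
$$\Delta_1=\bar G(x')-\bar G(a)-\bar G'(x')+\bar G'(a),$$
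and its unclipped mean is $G(x')-G(a)$. For $x',a\in\Omega'$, we have $|\bar G(x')-\bar G(a)|\le4/\Lambda\le1/2$. Therefore
$$|u(x')-G(x')+G(a)|\le\mathbb E(|\Delta_1|-1)_+\le\theta(x')+\theta(a)\le2\delta.$$
Since $\pi_V\propto\pi_We^G$, the ratio $\widehat\pi/\pi_V$ is constant on $\Omega'$ up to factors $e^{\pm2\delta}$. Also $\widehat\pi(\Omega'^c)\le2e^2\delta$. Hence $\|\widehat\pi-\pi_V\|_{\rm TV}=O(\delta)$. The events that (4) fails or that $a\notin\Omega'$ have total probability at most $3\delta$, which proves the claim.

**Step 2: the outer chain.** Consider the exact chain from (F2) for $F$ with $\lambda=\mu$, started at $x_0$. Convexity of KL and Lemma 3(b) give
$$\mathrm{KL}\big(N(x_0,I/\mu)\,\|\,\pi*N(0,I/\mu)\big)\le\frac\mu2\,\pi(|x-x_0|^2)\le2d.$$
By data processing, (F2) and Pinsker's inequality, its law after $\lceil\Lambda\rceil$ updates is within $\delta$ of $\pi$.

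Let $y_t$ and $x_{t+1}$ be its successive draws, and let $p(y)$ minimize $F+\frac\mu2|\cdot-y|^2$. Strong monotonicity gives $|p(y)-x^*|\le|y-x^*|/2$. By Lemma 3(a), both $|y_t-x_t|$ and $|x_{t+1}-p(y_t)|$ are at most $\sqrt{8D/\mu}$ for all $t$, except with probability $2\lceil\Lambda\rceil e^{-2\Lambda}$. On this event,
$$|y_{t+1}-x^*|\le\tfrac12|y_t-x^*|+2\sqrt{8D/\mu}.$$
Induction gives $\mu|y_t-x^*|^2\le144D$ throughout.

Coupling the algorithm with the exact chain and applying Step 1 bounds the total error by $O(\Lambda e^{-\Lambda/12})$. This is at most $\varepsilon$ for large $C_0$.

**Step 3: cost.** From any state, an update has at most $e^2$ expected trials and costs $O(\Lambda^4m_0)$ in expectation. Since $m_0=O(\Lambda^5M)$, the total is $O(\Lambda^{10}M)$. ∎

### A.5 Proof of Corollary 1

The initial optimality gap is at most $|\nabla F(x_0)|^2/(2\mu)$. By (F3) and Markov's inequality, the first term of the stated cost suffices to find $z$ with $|z-x^*|\le1/(\kappa\sqrt\mu)$ with probability $1-\varepsilon/2$. Compute $\nabla F(z)$ in one pass. If $x^*$ is given, take $z=x^*$ and $\nabla F(z)=0$.

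Define
$$\widetilde f_i(x)=f_i(x)-\langle\nabla f_i(z)-\nabla F(z),x\rangle.$$
These functions are convex and $L$-smooth, they average to $F$, and each can be evaluated with two queries. Moreover,
$$|\nabla\widetilde f_i(x^*)|\le2L|z-x^*|\le2\sqrt\mu.$$
Apply Theorem 1 with initial point $z$, $\sigma^2=4\mu$ and error $\varepsilon/2$. ∎

### A.6 Proof of Theorem 2

In the first two parts, we reveal the entire summand at its first query. Suppose that, under two hypotheses, distinct summands are i.i.d. with laws $\rho_0$ and $\rho_1$. If the algorithm makes $T$ expected queries under the first, the chain rule and Pinsker's inequality bound the distance between the output laws by
$$\sqrt{T\,\mathrm{KL}(\rho_0\|\rho_1)/2}.\tag{13}$$
We also use Theorem 1.1 of Devroye et al. (2018). It implies that
$$\frac1{100}\min\{1,s\}\le\|N(0,I/a)-N(0,I/a')\|_{\rm TV}\le\frac32s,\qquad s=\sqrt d\,|a'/a-1|.$$

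*Part 1.* Let $f_\omega(x)=\frac12\{\mu+(L-\mu)\omega\}|x|^2$, where $\omega$ is Bernoulli with parameter
$$p_0=\frac1{4(\kappa-1)}\qquad\text{or}\qquad p_1=p_0(1+d^{-1/2}).$$
In both cases $x^*=0$ and all gradients vanish there. The targets are centered Gaussians with precisions $a_0=5\mu/4$ and $a_1=a_0(1+1/(5\sqrt d))$, so their distance is at least $1/500$. On the other hand,
$$\mathrm{KL}(\rho_0\|\rho_1)\le\frac{(p_1-p_0)^2}{p_1(1-p_1)}\le\frac1{\kappa d}.$$
Now (13) gives $T\ge c\kappa d$.

It remains to prove $T\ge c\sigma^2/\mu$ when $\sigma^2\ge4\mu$. Take $f_\omega(x)=\frac\mu2|x|^2-\frac\sigma2\omega x^{(1)}$, where $x^{(1)}$ is the first coordinate and $\omega\in\{-1,1\}$ has mean $0$ or $\sqrt\mu/\sigma$. Both instances satisfy Assumptions A.1–A.2 with $x_0=0$. Their targets differ by a shift of half a standard deviation, and $\mathrm{KL}(\rho_0\|\rho_1)\le\mu/\sigma^2$. The bound again follows from (13).

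*Part 2.* Form a finite sum from $n$ independent copies of the first construction. Under hypothesis $j$, its precision $\bar a$ satisfies
$$\mathbb E|\bar a/a_j-1|\le\kappa\sqrt{p_j/n}\le\sqrt{\kappa/n}.$$
The averaged output law is therefore within $10^{-4}+\frac32\sqrt{\kappa d/n}$ of $N(0,I/a_j)$. For $n\ge C\kappa d$, the two output laws are at distance at least $1/1000$, and (13) applies.

*Part 3.* Suppose that all summands equal $\frac\mu2|x|^2$. Some index is queried with probability at most $T/n$. Subtract $n\sqrt\mu\,x^{(1)}$ from that summand. The output law changes by at most $T/n$, while the target shifts by one standard deviation. Hence $T\ge cn$. ∎

## Appendix B: Proof of Technical Lemmas

### B.1 Proof of Lemma 1

Let $\|\cdot\|_p$ denote the norm under the product of the minibatch law and $\pi_V$. For fixed $x$, (F4) and (2) give
$$\big(\mathbb E|\nabla G(x)|^\Lambda\big)^{1/\Lambda}\le C\sqrt{\lambda(1+\phi_V(x)/D)}\,\Big(\sqrt{\frac{\Lambda r}m}+\frac{\Lambda r}m\Big).$$
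Lemma 3(a) then gives $\|\nabla G\|_\Lambda\le C\sqrt{\lambda\Lambda r/m}$. Applying (F1) for each minibatch and averaging yields $\|\bar G\|_\Lambda\le C\Lambda\sqrt{r/m}$. The lower bound on $m$ therefore implies
$$\|\bar G\|_\Lambda\le\frac1{e\Lambda},\qquad \|\nabla G\|_\Lambda\le\frac{\sqrt\lambda}\Lambda.$$
This proves (3).

Put $A=\{|\bar G|\le1/\Lambda\}$ and
$$t=\pi_V\big((1+\Lambda^2|\nabla G|^2/\lambda)\mathbf 1_{A^c}\big).$$
Markov's inequality gives $\mathbb E\pi_V(A^c)\le e^{-\Lambda}$, and Cauchy–Schwarz gives $\mathbb Et\le2e^{-\Lambda/2}$. Thus $t\le\delta/2$ with probability at least $1-\delta$. Fix such a minibatch. Then $\pi_V(\Omega^c)\le t$.

Write $\pi_W=\rho\,e^{-\bar G}\pi_V$, where $\rho\le1$ by Jensen's inequality. The function
$$\psi=\min\{1,(\Lambda|\bar G|-1)_+\}$$
vanishes on $A$ and equals one on $\Omega^c$. The Poincaré inequality for $\pi_W$ gives
$$\pi_W(A)\,\pi_W(\Omega^c)\le\oper{}\operatorname{Var}_W(\psi)\le\frac{\Lambda^2}\lambda\,\pi_W\big(|\nabla G|^2\mathbf 1_{\Omega\setminus A}\big)\le\rho\,e^{2/\Lambda}t.$$
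Since $\pi_W(A)\ge\rho\,e^{-1/\Lambda}(1-t)$, the factor $\rho$ cancels, and
$$\pi_W(\Omega^c)\le\frac{e^{3/\Lambda}t}{1-t}\le\delta.$$
Finally, $1-\delta\le\pi_W(\Omega)\le\rho\,e^{2/\Lambda}$. Hence $e^{-3/\Lambda}\le\rho\le1$, which proves the density bound in (4). ∎

### B.2 Proof of Lemma 2

There are $K+1$ levels, and each costs $O(\Lambda m_0+N)$, where $N=O(\Lambda^3\kappa D)=O(m_0)$. This proves the cost bound. Now fix an admissible subproblem at a level $k<K$.

**Step 1: a stationary comparison path.** Condition on $z$ with $\phi_V(z)\le1$. Let
$$dX_s=-\nabla V(X_s)\,ds+\sqrt2\,dB_s,\qquad X_0\sim\pi_V,$$
be independent of the indices in (5). Couple the two processes by $\sqrt h\,\xi_j=B_{(j+1)h}-B_{jh}$, and put $I_j=[jh,(j+1)h]$.

Consider the event that, for all $0\le j\le N$,
$$\phi_V(X_{jh})\le4D,\qquad \int_{I_j}\phi_V(X_s)\,ds\le4Dh,\qquad \int_{I_j}|B_s-B_{jh}|^2ds\le8Dh^2.\tag{14}$$
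By Lemma 3(a) and Jensen's inequality for the time averages, each condition fails with probability at most $e^{-2\Lambda}$. Thus (14) fails with probability at most $e^{-\Lambda}$. Condition on a path satisfying it.

Every $X_{jh}$ with $j\le N$ then lies in the projection ball. For $s\in I_j$, put $u_s=X_s-X_{jh}$. Using $|\nabla V|^2\le2\bar L\phi_V$ and $\bar Lh\le1/4$, we obtain
$$\int_{I_j}|u_s|^2ds\le16\bar LDh^3+32Dh^2\le36Dh^2.\tag{15}$$

**Step 2: the error recursion.** Define
$$e_j=w_j-X_{jh},\qquad a_s=\nabla v_{i_j}(w_j)-\nabla v_{i_j}(X_s),\qquad Z_j=\int_{I_j}\nabla h_{i_j}(X_s)\,ds,$$
where $h_i=R_i-\bar R$. Projection is nonexpansive, so
$$|e_{j+1}|\le\Big|e_j-\int_{I_j}a_s\,ds-Z_j\Big|.$$
Given the path and the earlier indices, $Z_j$ has mean zero. Lemma 3(d) and (14) give
$$\mathbb E|Z_j|^2\le20LDh^2,\qquad |Z_j|^2\le80L^2Dh^2/\lambda.\tag{16}$$

Each $v_i$ is $\lambda$-strongly convex and $\bar L$-smooth. Averaging strong monotonicity and cocoercivity gives
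$$\langle a_s,e_j-u_s\rangle\ge\frac\lambda2|e_j-u_s|^2+\frac{|a_s|^2}{2\bar L}.$$
By Young's inequality,
$$\langle a_s,e_j\rangle\ge\frac\lambda4|e_j|^2+\frac{|a_s|^2}{4\bar L}-2\bar L|u_s|^2.$$
Expand the square in the bound for $e_{j+1}$, and use (15) and $h\le1/(4\bar L)$. The terms containing $|a_s|^2$ have nonpositive total, leaving
$$|e_{j+1}|^2\le\Big(1-\frac{\lambda h}2\Big)|e_j|^2+144\bar LDh^2+Y_j,\qquad Y_j=2|Z_j|^2-2\langle e_j,Z_j\rangle.$$

Set $\tau=\lambda\Lambda^2$. Since $|e_j|\le8\sqrt{D/\lambda}$, (16) gives $\tau|Y_j|\le Cc_1\le1$. Apply $e^s\le1+s+s^2$ for $|s|\le1$, together with $Y_j^2\le8|Z_j|^4+8|e_j|^2|Z_j|^2$. Conditionally on the earlier indices,
$$\log\mathbb Ee^{\tau Y_j}\le Cc_1\lambda h\,(1+\tau|e_j|^2).$$
Also $\tau\bar LDh^2=c_1\lambda h$. For small $c_1$, Jensen's inequality now shows that $b_j=\log\mathbb Ee^{\tau|e_j|^2}$ satisfies
$$b_{j+1}\le(1-\lambda h/4)\,b_j+\lambda h/4.$$
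Since $b_0\le16\Lambda^2D$, we have $b_N\le1+16\Lambda^2De^{-2\Lambda}\le2$. Markov's inequality, together with the failure probabilities for $z$ and (14), gives the unconditional bound
$$\mathbb P\big(\lambda|w_N-X_{Nh}|^2>1/\Lambda\big)\le(2+e^2)e^{-\Lambda}\le\delta.\tag{17}$$

**Step 3: from coupling to divergence.** Replace $w_N$ by $X_{Nh}$ on the event in (17), and call the result $\widetilde w$. Let $\nu^Y$ be the law of $\widetilde w$ plus independent $N(0,I/\lambda)$ noise. The law of the algorithm's $y$ is within $\delta$ of $\nu^Y$. Joint convexity of $(p,q)\mapsto\int p^2/q$ gives
$$1+\chi^2(\nu^Y\|\pi_V^Y)\le\mathbb Ee^{\lambda|\widetilde w-X_{Nh}|^2}\le e^{1/\Lambda}.\tag{18}$$
By Cauchy–Schwarz and Lemma 3(b), the inadmissible values of $y$ have $\nu^Y$-measure at most $(4de^{1/\Lambda-\Lambda})^{1/2}\le\delta$.

We prove by downward induction that the output at level $k$ is within $(2(K-k)+1)\delta$ of a law $\nu$ satisfying
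$$1+\chi^2(\nu\|\pi_V)\le e^{(K-k)/\Lambda}.$$
At level $K$, take $\nu=\pi_V$. By Lemma 3(c) and (e), the error is at most $e^{-\Lambda}+2^{-\Lambda}\le\delta$.

For $k<K$, let $\nu_y$ be the comparison law constructed at the next level when $y$ is admissible, and let $\nu_y=\pi_{V_y}$ otherwise. Put $\nu=\int\nu_y\,\nu^Y(dy)$. The total variation error increases by at most $2\delta$. Since $\pi_V=\int\pi_{V_y}\,\pi_V^Y(dy)$, data processing gives
$$1+\chi^2(\nu\|\pi_V)\le\big(1+\chi^2(\nu^Y\|\pi_V^Y)\big)\sup_y\big(1+\chi^2(\nu_y\|\pi_{V_y})\big).$$
Together with (18), this completes the induction. At level $0$, the divergence is at most $e^{1/20}-1\le1$. ∎

### B.3 Proof of Lemma 3

(a) Convexity gives $\phi_V(x)/2\ge\phi_V((x+x_V)/2)$. A change of variables yields $\int e^{-\phi_V/2}\le2^d\int e^{-\phi_V}$. The tail and moment bounds follow from Markov's inequality.

(b) Integration by parts gives $\pi_V(\langle\nabla V,x-x_V\rangle)=d$, so $\pi_V(|x-x_V|^2)\le d/\lambda$. Comparing the values of $V_y$ at $x_{V_y}$ and $x_V$ shows that $|y-x_{V_y}|\le|y-x_V|$. Hence $2\lambda\,\mathbb E|y-x_{V_y}|^2\le4d$, and Markov's inequality applies.

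(c) The cost follows from (F3) and $m\ge m_k\ge L/\lambda$. Admissibility gives $\phi_V(z_0)\le\kappa e^\Lambda\le e^{2\Lambda}$. Therefore $\mathbb E\phi_V(z)\le2^{-5\Lambda}e^{2\Lambda}\le e^{-\Lambda}$.

(d) Average (7) over the summands with $u=x_V$. Adding the Bregman divergence of the quadratic only increases the right-hand side, so
$$\frac1m\sum_i|\nabla f_i(x)-\nabla f_i(x_V)|^2\le2L\phi_V(x).$$
Using this at $x$ and at $z$ gives $m^{-1}\sum_i|\nabla R_i(x)|^2\le4L(\phi_V(x)+1)$. Centering can only decrease the mean square. For the maximum, use $|\nabla h_i(x)|\le2L|x-z|$ and $|x-z|^2\le4(\phi_V(x)+1)/\lambda$.

(e) We have $\bar R\ge0$ and
$$V(x)=V(z)+\langle\nabla V(z),x-z\rangle+\frac\lambda2|x-z|^2+\bar R(x).$$
Thus step 2 is a rejection-sampling trial for $\pi_V$. If $\phi_V(z)\le1$, then $|\nabla V(z)|^2\le2(L+\lambda)\le4\lambda$, since $\lambda=\lambda_K\ge LD$. Consequently,
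$$\mathbb E\bar R(x')\le\frac L2\,\mathbb E|x'-z|^2\le\frac{L(d+4)}{2\lambda}\le\frac12.$$
By Jensen's inequality, the acceptance probability is at least $e^{-1/2}>1/2$. ∎
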